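\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\ee}{{\rm e}}
\newcommand{\di}{\,{\rm d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\sigmaess}{\sigma_{\rm ess}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A Short Proof of the $L_1$-Estimate\\ for Dirichlet Eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
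\maketitle

\begin{abstract}
Let $\Omega\subseteq\R^d$ be open and let $\Phi$ be an eigenfunction of the
Dirichlet Laplacian of $\Omega$. Van den Berg, Hempel and Voigt bounded the
$L_1$-norm of $\Phi$ by its $L_2$-norm and the eigenvalue counting function,
and Vogt sharpened their bound. We give a half-page proof, with an explicit
constant, which uses one integration by parts, the spectral theorem and the
Schwarz inequality. The same argument removes the logarithmic factor from
Vogt's estimate for Dirichlet Laplacians, and it also applies to eigenvalues
in gaps of the essential spectrum.
\end{abstract}

\section*{Introduction}

This note is concerned with the $L_1$-norm of eigenfunctions of the Dirichlet
Laplacian $H_\Omega$ of an arbitrary open set
$\varnothing\ne\Omega\subseteq\R^d$. We write
$\Sigma_\Omega:=\inf\sigmaess(H_\Omega)$, with $\inf\varnothing=\infty$. The
eigenvalues below $\Sigma_\Omega$ are $\la_1\le\la_2\le\dots$, listed with
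multiplicity, and for $t<\Sigma_\Omega$ the number of those not exceeding $t$
is $N_t$. The volume of the unit ball of $\R^d$ is $\omega_d$.

The main theorem of van den Berg, Hempel and Voigt \cite[Theorem~0.1]{BHV}
states that, if $\sigmaess(H_\Omega)=\varnothing$ and
$H_\Omega\Phi=\la_k\Phi$, then
\begin{equation}\label{bhv}
 \norm{\Phi}_1^2\le C\la_1^{-d/2}
 \left(\Bigl(\frac{\la_k}{\la_1}\Bigr)^d(\log N_{2\la_k})^dN_{2\la_k}
 +\Bigl(\frac{\la_k}{\la_1}\Bigr)^{4d-3}\right)\norm{\Phi}_2^2,
\end{equation}
where $C$ depends on $d$ only. Vogt \cite[Theorem~1.1]{V} improved this to
\begin{equation}\label{vogt}
 \norm{\Phi}_1^2\le 35^{d+1}d^{d/2}\,(t-\la)^{-d/2}
 \Bigl(\log\frac{3t}{t-\la}\Bigr)^dN_t\,\norm{\Phi}_2^2
 \qquad(\la<t<\Sigma_\Omega),
\end{equation}
for $H_\Omega\Phi=\la\Phi$. His result holds in the wider setting of positive
self-adjoint semigroups dominated by the free heat semigroup, which we do not
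consider here. Our purpose is to give a short proof of the following theorem.

\begin{theorem}\label{main}
Let $d\in\N$ and $C_d:=2^{2+3d/2}\,d!\,\omega_d$. If
$\Omega\ne\varnothing$ is an open subset of $\R^d$ and $\la$ is an eigenvalue
of $H_\Omega$ with $2\la<\Sigma_\Omega$, then
\begin{equation}\label{main-est}
 \norm{\Phi}_1^2\le C_d\,\la^{-d/2}N_{2\la}\,\norm{\Phi}_2^2
\end{equation}
for every eigenfunction $\Phi$ belonging to $\la$.
\end{theorem}

This implies \eqref{bhv} at once; see Corollary~\ref{cor-bhv}. Apart from the
value of the constant, \eqref{main-est} is the case $t=2\la$ of \eqref{vogt},
so what is new here is the proof. A variant of it shows that the logarithm in
\eqref{vogt} can be omitted for all $t$ (Theorem~\ref{sharp}). Another variant
gives a bound for discrete eigenvalues in gaps of the essential spectrum
(Theorem~\ref{gap}), as asked for in \cite[Section~4]{BHV}.

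The two earlier proofs follow a common plan. One collects the cubes or balls
on which the Dirichlet ground state energy is small, and bounds the volume of
their union in terms of $N_t$. A localization formula then bounds the
Laplacian of the complement from below. Finally, one cuts off $\Phi$ and
estimates its decay on the complement by an off-diagonal resolvent bound. In
\cite{BHV} that bound comes from conjugation with exponential weights and
perturbation theory. In \cite{V} it comes from a heat kernel estimate, which
rests on a Phragm\'en--Lindel\"of argument.

None of these steps is needed below. We do not decompose $\Omega$ and we prove
no decay estimate. Instead we use three observations about the functions
$u_y(x):=\ee^{-a|x-y|}\Phi(x)$, where $y\in\R^d$ and $a^2=\la/2$.

(1) Every $u_y$ has Rayleigh quotient $3\la/2$, wherever $y$ lies. Hence
$\norm{u_y}_2\le2\norm{Pu_y}_2$, where $P$ is the spectral projection of
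$H_\Omega$ for $[0,2\la]$.

(2) There is a function $w\ge0$ with $\norm{w}_2^2=N_{2\la}$ such that
$\norm{Pu}_2\le\int|u|w$ for all $u\in L_2(\Omega)$.

(3) The integral of $\norm{u_y}_2$ over $y$ dominates a multiple of
$\norm{\Phi}_1$, while the integral of $\int|u_y|w$ over $y$ is a multiple of
$\int|\Phi|w\le\sqrt{N_{2\la}}\,\norm{\Phi}_2$.

The ingredients have a long history. The identity behind (1) is the one that
underlies Agmon's method \cite{A} and the IMS localization formula
\cite[Theorem~3.2]{CFKS}. Averaging over the translates of a cut-off function
appears in Lieb \cite{Li} and in \cite[Lemma~4.2]{V}. Averaging over trial
functions in order to count eigenvalues is the method of Kr\"oger \cite{K};
see \cite{EHIS} for an abstract version. Closest in spirit is Laptev
\cite[Theorem~4.1]{La}, who relates the eigenvalue distribution to the
$L_\infty$-norm of the ground state $\Phi_1$; the corresponding trial
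functions are $\ee^{{\rm i}\xi\cdot x}\Phi_1(x)$, as in \cite{H}. We use real
exponentials, and we average norms rather than their squares. This is what
produces the $L_1$-norm. We do not know of an earlier occurrence of this step.

The paper is arranged as follows. Section~1 states the basic estimate,
Proposition~\ref{basic}, and derives Theorem~\ref{main} and \eqref{bhv} from
it. Section~2 contains its proof and completes the proof of the main theorem.
The remaining sections are supplements. In Section~3 we remove the logarithm
from \eqref{vogt}, in Section~4 we treat arbitrary discrete eigenvalues, and
in Section~5 we record the resulting bound for the heat content. No result of
\cite{BHV} or \cite{V} is used in any proof.

\section{Upper bounds for the $L_1$-norm}

By definition, $H_\Omega$ is the self-adjoint operator in $L_2(\Omega)$
associated with the form $\norm{\nabla u}_2^2$ on $H_0^1(\Omega)$. Thus an
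eigenfunction $\Phi$ with eigenvalue $\la$ lies in $H_0^1(\Omega)$ and
satisfies
\begin{equation}\label{weak}
 \int_\Omega\nabla\Phi\cdot\nabla\overline v\di x
 =\la\int_\Omega\Phi\,\overline v\di x\qquad(v\in H_0^1(\Omega)).
\end{equation}
All eigenvalues are positive, since $\nabla\Phi=0$ forces $\Phi=0$ for
$\Phi\in H_0^1(\Omega)\subseteq H^1(\R^d)$. We let $E(I)$ denote the spectral
projection of $H_\Omega$ for an interval $I$, so that $E([0,t])$ has rank
$N_t$ for $t<\Sigma_\Omega$.

\begin{proposition}\label{basic}
Let $\Phi$ be an eigenfunction of $H_\Omega$ with eigenvalue $\la$. If $a>0$
and $\la+a^2<t<\Sigma_\Omega$, then
\[
 \norm{\Phi}_1^2\le\frac{2^d\,d!\,\omega_d}{a^d}\,
 \frac{t}{t-\la-a^2}\,N_t\,\norm{\Phi}_2^2 .
\]
\end{proposition}

The proof is given in Section~2.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $t:=2\la$ and $a^2:=\la/2$ in Proposition~\ref{basic}.
\end{proof}

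\begin{corollary}\label{cor-bhv}
If $\sigmaess(H_\Omega)=\varnothing$, then \eqref{bhv} holds with
$C=(\log2)^{-d}C_d$, for every $k$ and every eigenfunction $\Phi$ belonging
to $\la_k$.
\end{corollary}

\begin{proof}
Every integer $N\ge1$ satisfies
\begin{equation}\label{log}
 N\le(\log2)^{-d}\bigl((\log N)^dN+1\bigr).
\end{equation}
Insert this in \eqref{main-est} and use $\la_k\ge\la_1$.
\end{proof}

For $t$ close to $\la$ the following estimate is better than
Proposition~\ref{basic}. It is proved in Section~3.

\begin{theorem}\label{sharp}
Let $\Phi$ be an eigenfunction of $H_\Omega$ with eigenvalue $\la$. Then
\[
 \norm{\Phi}_1^2\le C_d\,(t-\la)^{-d/2}N_t\,\norm{\Phi}_2^2
 \qquad(\la<t<\Sigma_\Omega).
\]
\end{theorem}

\begin{remark}
Theorem~\ref{sharp} also contains the general form of \eqref{bhv} given in
\cite[Theorem~1.3]{BHV}. There one has $\la\le r<t\le3r$ and
$t<\Sigma_\Omega$. With $X:=r^2/(\la_1(t-r))$, the assertion is
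\[
 \norm{\Phi}_1^2\le C\la_1^{-d/2}
 \bigl(X^d(\log N_t)^dN_t+(r/\la_1)^{-3}X^{4d}\bigr)\norm{\Phi}_2^2 .
\]
Now $X\ge r/(2\la_1)\ge1/2$ and $(t-\la)^{-1}\le X/\la_1$. Hence
$(t-\la)^{-d/2}\le2^{d/2}\la_1^{-d/2}X^d$ and
$X^d\le2^{3d}(r/\la_1)^{-3}X^{4d}$. The assertion therefore follows from
Theorem~\ref{sharp} and \eqref{log}.
\end{remark}

\begin{example}
The estimate \eqref{main-est} is optimal up to the constant;
cf.\ \cite[Examples~1.8]{BHV}. Let $\Omega$ consist of $m$ disjoint translates
of $(0,\ell)^d$. For $n\in\N^d$, let $\Phi$ be the corresponding translate of
$\prod_i\sin(\pi n_ix_i/\ell)$ on each cube, so that
$\la=\pi^2|n|^2/\ell^2$. Then
$\norm{\Phi}_1^2=m(8\ell/\pi^2)^d\norm{\Phi}_2^2$, while
$N_{2\la}\le m(\ell\sqrt{2\la}/\pi)^d$. Consequently
$\norm{\Phi}_1^2\ge\la^{-d/2}N_{2\la}\norm{\Phi}_2^2$ for all $m$, $\ell$
and $n$.
\end{example}

\section{Proof of Proposition~\ref{basic}}

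We begin with the standard identity mentioned in the introduction.

\begin{lemma}\label{identity}
Let $H_\Omega\Phi=\la\Phi$, and let $f\colon\R^d\to\R$ be bounded and
Lipschitz. Then $f\Phi\in H_0^1(\Omega)$ and
\[
 \norm{\nabla(f\Phi)}_2^2=\la\norm{f\Phi}_2^2+\norm{\Phi\nabla f}_2^2 .
\]
\end{lemma}

\begin{proof}
Multiplication by a bounded Lipschitz function preserves $H_0^1(\Omega)$, and
the product rule gives
$|\nabla(f\Phi)|^2=\Re\bigl(\nabla\Phi\cdot\nabla(f^2\overline\Phi)\bigr)
+|\Phi\nabla f|^2$. Integrate, and use \eqref{weak} with $v=f^2\Phi$.
\end{proof}

The next lemma carries out the averaging. For a function $\chi$ on $\R^d$ we
write $\chi_y:=\chi(\cdot-y)$. Norms of $\chi$ are taken over $\R^d$.

\begin{lemma}\label{average}
Let $\chi\in L_1(\R^d)$ be positive and bounded, and let $P$ be an orthogonal
projection in $L_2(\Omega)$ of rank $N<\infty$. Suppose that
$\Phi\in L_2(\Omega)$ and $K>0$ satisfy
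$\norm{\chi_y\Phi}_2\le K\norm{P(\chi_y\Phi)}_2$ for all $y\in\R^d$. Then
\[
 \norm{\Phi}_1\le K\,\frac{\norm{\chi}_1}{\norm{\chi}_2}\,\sqrt N\,
 \norm{\Phi}_2 .
\]
\end{lemma}

\begin{proof}
Let $\varphi_1,\dots,\varphi_N$ be an orthonormal basis of the range of $P$.
Put $w:=(\sum_j|\varphi_j|^2)^{1/2}$, so that $\norm{w}_2=\sqrt N$. For
$u\in L_2(\Omega)$, the number $\norm{Pu}_2$ is the Euclidean length of the
vector
$\int_\Omega u\,(\overline{\varphi_1},\dots,\overline{\varphi_N})\di x\in\C^N$.
It is therefore at most $\int_\Omega|u|w\di x$. Together with the Schwarz
inequality and the hypothesis, this gives
\[
 \int_\Omega\chi_y^2|\Phi|\di x
 \le\norm{\chi}_2\norm{\chi_y\Phi}_2
 \le K\norm{\chi}_2\int_\Omega\chi_y|\Phi|w\di x\qquad(y\in\R^d).
\]
We integrate over $y$. By Tonelli's theorem and the Schwarz inequality,
\[
 \norm{\chi}_2^2\norm{\Phi}_1
 \le K\norm{\chi}_2\norm{\chi}_1\int_\Omega|\Phi|w\di x
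 \le K\norm{\chi}_2\norm{\chi}_1\sqrt N\,\norm{\Phi}_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{basic}]
Let $\chi(x):=\ee^{-a|x|}$ and $P:=E([0,t])$. Since $|\nabla\chi|=a\chi$
almost everywhere, Lemma~\ref{identity} and the spectral theorem show that
each $u=\chi_y\Phi$ satisfies
\[
 (\la+a^2)\norm{u}_2^2=\norm{\nabla u}_2^2
 \ge t\norm{(1-P)u}_2^2=t\norm{u}_2^2-t\norm{Pu}_2^2 .
\]
Thus Lemma~\ref{average} applies with $K^2=t/(t-\la-a^2)$ and $N=N_t$. In
polar coordinates we find $\norm{\chi}_1=d!\,\omega_da^{-d}$ and
$\norm{\chi}_2^2=2^{-d}\norm{\chi}_1$, so that
\begin{equation}\label{chi}
 \norm{\chi}_1^2/\norm{\chi}_2^2=2^d\,d!\,\omega_d\,a^{-d}.
\end{equation}
This proves the proposition.
\end{proof}

\section{Removal of the logarithm}

The factor $t/(t-\la-a^2)$ in Proposition~\ref{basic} arises because we used
$0$ as a lower bound for $H_\Omega$. On multiples of $\Phi$ the better lower
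bound $\la$ is available, and we now adapt the projection to this fact.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Assume first that $\Phi$ is real. Let $V\subseteq H_0^1(\Omega)$ be the space
of all products $f\Phi$ with $f\colon\R^d\to\C$ bounded and Lipschitz. By
Lemma~\ref{identity}, applied to $\Re f$ and $\Im f$, we have
$\norm{\nabla u}_2^2\ge\la\norm{u}_2^2$ on $V$. Let $\mathcal V$ and
$\mathcal K$ be the closures of $V$ in $H_0^1(\Omega)$ and in $L_2(\Omega)$,
respectively. The form $\norm{\nabla u}_2^2$ with domain $\mathcal V$ is closed
and densely defined in $\mathcal K$, so it defines a self-adjoint operator
$A\ge\la$ in $\mathcal K$. Let $P$ be the spectral projection of $A$ for
$[\la,t]$, extended by zero on $\mathcal K^\perp$.

Every $u$ in the range of $P$ lies in $H_0^1(\Omega)$ and satisfies
$\norm{\nabla u}_2^2\le t\norm{u}_2^2$. If $u\ne0$, this rules out
$E([0,t])u=0$. Hence $E([0,t])$ is injective on the range of $P$, and $P$ has
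rank at most $N_t$.

Let $\chi(x):=\ee^{-a|x|}$ with $a^2:=(t-\la)/2$. For $u=\chi_y\Phi\in V$,
Lemma~\ref{identity} and the spectral theorem for $A$ give
\[
 a^2\norm{u}_2^2=\norm{\nabla u}_2^2-\la\norm{u}_2^2
 \ge(t-\la)\norm{(1-P)u}_2^2 ,
\]
that is, $\norm{u}_2^2\le2\norm{Pu}_2^2$. Lemma~\ref{average} and \eqref{chi}
now yield the assertion, with $C_d/2$ in place of $C_d$.

If $\Phi$ is complex, then $\Re\Phi$ and $\Im\Phi$ lie in the same eigenspace.
We apply the real case to both and use
$\norm{\Phi}_1^2\le2\norm{\Re\Phi}_1^2+2\norm{\Im\Phi}_1^2$.
\end{proof}

\section{An estimate for all discrete eigenvalues}

It is shown in \cite[Theorem~4.1]{BHV}, by means of the $p$-independence of
$L_p$-spectra, that eigenfunctions belonging to an isolated eigenvalue of
finite multiplicity are integrable. That argument gives no bound.
Lemma~\ref{average} supplies one, in which only the eigenvalues near $\la$ are
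counted.

\begin{theorem}\label{gap}
For every $d\in\N$ there is a constant $C$ with the following property. Let
$\Omega\subseteq\R^d$ be open, let $H_\Omega\Phi=\la\Phi$ and
$0<\delta\le\la$, and suppose that $E([\la-\delta,\la+\delta])$ has finite rank
$M$. Then
\[
 \norm{\Phi}_1^2\le C\Bigl(\frac{\sqrt\la}{\delta}\Bigr)^dM\,\norm{\Phi}_2^2 .
\]
\end{theorem}

\begin{proof}
Put $a:=\delta/(2(d+6)\sqrt\la)$, so that $a\le\sqrt\la$. Let
$\chi:=\ee^{-g}$ with $g(x):=(1+a^2|x|^2)^{1/2}$. From $|\nabla g|\le a$ and
$0\le\Delta g\le da^2$ we get $|\nabla\chi|\le a\chi$ and
$|\Delta\chi|\le da^2\chi$.

Let $u=\chi_y\Phi$. Lemma~\ref{identity} gives
$\norm{\nabla u}_2\le2\sqrt\la\,\norm{u}_2$, and hence
\[
 \norm{\chi_y\nabla\Phi}_2=\norm{\nabla u-\Phi\nabla\chi_y}_2
 \le3\sqrt\la\,\norm{u}_2 .
\]
In the sense of distributions on $\Omega$ we have
$(-\Delta-\la)u=-2\nabla\chi_y\cdot\nabla\Phi-(\Delta\chi_y)\Phi
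\in L_2(\Omega)$. As $u\in H_0^1(\Omega)$, it follows that
$u\in D(H_\Omega)$. With $P:=E([\la-\delta,\la+\delta])$, the spectral theorem
now gives
\[
 \delta\norm{(1-P)u}_2\le\norm{(H_\Omega-\la)u}_2
 \le(6a\sqrt\la+da^2)\norm{u}_2\le\frac\delta2\norm{u}_2 .
\]
So Lemma~\ref{average} applies with $K=2$. By scaling,
$\norm{\chi}_1^2/\norm{\chi}_2^2$ equals $a^{-d}$ times a constant depending on
$d$ only.
\end{proof}

\section{A bound for the heat content}

Assume that $\sigmaess(H_\Omega)=\varnothing$, and let $p_\Omega$ be the
Dirichlet heat kernel. The heat content and the heat trace are
\[
 Q_\Omega(t):=\int_\Omega\int_\Omega p_\Omega(x,y;t)\di y\di x,\qquad
 Z_\Omega(t):=\sum_k\ee^{-t\la_k}.
\]
Bounds for $Q_\Omega$ in terms of $Z_\Omega$ were the motivation for
\eqref{bhv}; see \cite[Theorem~5.1]{BHV}. In \cite[Theorem~1.7]{V},
$Q_\Omega(t)$ is bounded by a multiple of
$\la_1^{-d/2}Z_\Omega(t/(2+\varepsilon))^2$ for $\varepsilon>0$. If
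Theorem~\ref{sharp} is inserted into the argument of these papers, the heat
trace need only be evaluated at $t/2$.

\begin{corollary}
For all $t>0$ we have
$Q_\Omega(t)\le\ee\,C_d\,(t/2)^{d/2}Z_\Omega(t/2)^2$.
\end{corollary}

\begin{proof}
Let $s:=t/2$, and let $(\Phi_k)$ be an orthonormal basis of eigenfunctions
corresponding to $(\la_k)$. Since $N_\tau\le\ee^{s\tau}Z_\Omega(s)$ for all
$\tau$, Theorem~\ref{sharp} at the level $\tau=\la_k+1/s$ gives
$\norm{\Phi_k}_1^2\le\ee\,C_d\,s^{d/2}\ee^{s\la_k}Z_\Omega(s)$. For bounded
measurable $B\subseteq\Omega$ we obtain
\[
 \int_B\int_Bp_\Omega(x,y;t)\di y\di x
 =\sum_k\ee^{-2s\la_k}\Bigl|\int_B\Phi_k\di x\Bigr|^2
 \le\ee\,C_d\,s^{d/2}Z_\Omega(s)^2 .
\]
Now let $B$ increase to $\Omega$.
\end{proof}

\end{document}
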